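\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[The classical limit for all times in a closed system]{On the validity for all times of the classical limit in a closed lattice of kicked rotors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a kicked rotor, with an arbitrary potential, coupled with strength $\eps$ to a deterministic environment of strongly interacting rotors on $\Z^d$, $d\geq2$. Decoherence is expected to extend the agreement between quantum and classical mechanics beyond the Ehrenfest time. For Lindblad equations this was proved by Hern\'andez, Ranard and Riedel and by Galkowski and Zworski, up to times polynomial in $1/\hbar$. Here we prove it for the exact unitary dynamics of a closed system, and for all times: in Hilbert--Schmidt norm the quantum and classical evolutions of the rotor differ by $O((\hbar^{2/3}/\eps)^\gamma)$, $\gamma>0$, uniformly in time. The threshold $\hbar^{2/3}$ is optimal. No Markov approximation is made. The proof is based on an exact probabilistic description of the front of an evolving observable, and on a smoothing estimate for the resulting equation with memory.
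\end{abstract}

\maketitle

\section{Introduction}

Consider the periodically kicked Hamiltonian
\[
H(t,x,p)=\frac12\sum_{j\in\Z^d}p_j^2+\Phi(x)\sum_{n\in\Z}\delta(t-n),\qquad x_j,p_j\in\T=\mathbb{R}/2\pi\Z,
\]
with
\[
\Phi(x)=-\frac a2x_0^2+\sum_jV_j(x_j)-\sum_{\{i,j\}}K_{ij}\cos(x_i-x_j),
\]
where the last sum runs over the pairs of nearest neighbours. This is a lattice of coupled standard maps, as in \cite{KK}; the integer $a$ allows the rotor at the origin to be a perturbed cat map. We regard that rotor as the \emph{system} and all the others as its \emph{environment}. Over one period the classical motion is given by the map
\[
\chi(x,p)=(x+p,\ p-\nabla\Phi(x+p)).
\]
In quantum mechanics every rotor has the state space $\mathbb{C}^N$, with $\hbar=2\pi/N$ and $N$ even, and $\chi$ is replaced by $U=e^{-i\Phi(x)/\hbar}e^{-i\sum p_j^2/2\hbar}$.

A basic problem is to decide for how long the two descriptions agree when $\hbar$ is small. Egorov's theorem gives agreement up to the Ehrenfest time, of order $\log(1/\hbar)$; see \cite{BGP,BR}. For an isolated system it cannot hold for all times: the quantized cat map is periodic \cite{HB}, whereas the classical one is mixing. Zurek and Paz \cite{ZP} proposed that a very weak interaction with an environment is enough to restore the correspondence; see also \cite{HSZ}.

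This proposal has recently been justified in the case where the environment is \emph{replaced} by a Lindblad term, with diffusion constant $\mathcal D$. Hern\'andez, Ranard and Riedel \cite{HRR1,HRR2} compared the Lindblad and Fokker--Planck evolutions with an error $O(t(\hbar^2\mathcal D^{-3/2}+\hbar^{1/2}))$. Galkowski and Zworski \cite{GZ} reached the same time scale in Hilbert--Schmidt norm; see \cite{Li,Smith} for further developments. The resulting condition $\mathcal D\gg\hbar^{4/3}$ was shown in \cite{HRR3} to be optimal, up to a logarithm.

However, the system and its environment together form a closed system. Its evolution is unitary, and whatever leaks into the environment can come back. One is therefore led to ask whether a deterministic chaotic environment actually restores the correspondence, and whether it does so permanently. For coupled rotors this question has been explored numerically, for example in \cite{SKO,PK}. The purpose of this paper is to answer both parts in the affirmative, for the above model.

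Let $f\in L^2(\T^2)$ be an observable of the system. Its classical evolution $\Lambda^0_tf(x_0,p_0)$ is the average of $f\circ\chi^t$ over uniformly distributed initial data of the environment. Its quantum evolution $\Lambda^\hbar_tf$ is the Weyl symbol of the normalized partial trace of $U^{-t}\Op(f)U^t$ over the environment, which thus starts in the maximally mixed state. Both involve only finitely many rotors for each $t\in\mathbb{N}$; the precise definitions are in Section 2. We make the following hypothesis.
\par\medskip
{\bf Assumption (A)} {\it We have $d\geq2$ and $a\in\Z$. The potentials $V_j\in W^{3,\infty}(\T)$ are real and satisfy $\|V_j'''\|_{L^\infty}\leq B$. Moreover $K_{ij}=\eps$ if $0\in\{i,j\}$ and $K_{ij}=K$ otherwise, with $0<\eps\leq K$.}
\par\medskip
Our main result reads as follows.

\begin{theorem}\label{main}
There exists $K_0=K_0(d)$ with the following property. If Assumption {\rm (A)} holds with $K\geq K_0$, then there are $C,\gamma>0$, depending only on $d,K,a,B$, such that for every even $N$ and every $f\in H^1(\T^2)\setminus\{0\}$
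\begin{equation}\label{mainest}
\sup_{t\geq1}\|\Lambda^\hbar_tf-\Lambda^0_tf\|_{L^2}\leq C(\hbar^{2/3}\rho)^\gamma\|f\|_{L^2},
\qquad \rho=\max\Big\{\frac1\eps,\frac{\|\nabla f\|_{L^2}}{\|f\|_{L^2}}\Big\}.
\end{equation}
\end{theorem}

The $L^2$ norm of a symbol is the normalized Hilbert--Schmidt norm of the operator. In particular, if $f$ is fixed and the system is prepared with a fixed phase space density in $L^2$, then the quantum expectation of $f$ converges to the classical one \emph{uniformly in time}, as soon as $\eps/\hbar^{2/3}\to\infty$. Symbols oscillating at the scale $\hbar^{1/2}$ of coherent states are admissible in \eqref{mainest} as well. Nothing is assumed about the motion of the isolated system, which may be integrable, chaotic or of mixed type. The classical dynamics appearing in \eqref{mainest} is the exact one, including the reaction of the system on the environment.

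The exponent $2/3$ has a simple meaning. At each kick the environment gives $p_0$ an increment of variance $d\eps^2$, so that $\eps\gg\hbar^{2/3}$ corresponds to the condition $\mathcal D\gg\hbar^{4/3}$ above. We will see in Theorem \ref{sharp} that under Assumption (A) it cannot be relaxed. At the other extreme, for $\eps=K$ the couplings are all equal and the lattice acts as its own environment. In that case we obtain the correspondence for all times for every local observable (Theorem \ref{homog}). To our knowledge, no estimate of this kind was known for a closed interacting system with non-linear dynamics. We do not treat the case $d=1$, nor do we obtain bounds in trace norm for pure states, as \cite{HRR1,HRR2} do in the Markovian setting.

Let us describe the proof. We write the reduced dynamics as an equation with memory, following Nakajima and Zwanzig \cite{Nak,Zwa}. To bound the memory kernels we follow the outermost layer of the support of an evolving observable. As long as it advances, this layer is described exactly by a classical Markov chain, whose transition probabilities are squares of Bessel functions, familiar from \cite{RW}. For $d\geq2$ the chain is controlled by the contour and restart arguments of oriented percolation \cite{Dur}, uniformly in $\hbar$. The idea of studying the edge of the light cone comes from the theory of dual-unitary and random circuits \cite{BKP,NVH}; rigorous thermalization results for linear (Clifford) lattice dynamics can be found in \cite{KR}. The bounds on the memory give a smoothing estimate in the sense of Kato \cite{Kato}. We apply it to both factors of Duhamel's formula, and in this way the errors made at different times do not accumulate.

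We proceed in the following order. Section 2 contains the quantization and a comparison of the two evolutions over one period. In Section 3 we study the front. Theorem \ref{main} is proved in Section 4. Section 5 deals with couplings below the threshold and with the case $\eps=K$.

\section{Preliminary results}

\subsection{Quantization}
Let $\cH=L^2((\T^2)^{\Z^d})$, for the product of the normalized Haar measures. It has the orthonormal basis of \emph{modes} $e_\kappa=e^{i(k\cdot x+l\cdot p)}$, where $\kappa=(k,l)$ is a finitely supported integer vector. We denote by $|\kappa|$ and $|l|$ the Euclidean norms, so that $\|\nabla\psi\|^2=\sum|\kappa|^2|\widehat\psi(\kappa)|^2$. A function of $\kappa$ will also denote the corresponding Fourier multiplier. We write $\psi=\sum_l\psi_l(x)e^{il\cdot p}$. Let $E$ be the orthogonal projection onto the functions of $(x_0,p_0)$, and $Q=1-E$.

On $\ell^2(\hbar\Z/2\pi\Z)$ the Weyl operators are
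\[
W(k,l)u(x)=e^{ik(x+\hbar l/2)}u(x+\hbar l),\qquad k,l\in\Z.
\]
Up to a sign they depend only on $k,l$ modulo $N$. Let $I_N=\{-N/2+1,\dots,N/2\}$, and let $\cH^\hbar\subset\cH$ be spanned by the modes with all $k_j,l_j\in I_N$. We set $\Op(e_\kappa)=\bigotimes_jW(k_j,l_j)$ for these modes, and $\Op(e_\kappa)=0$ for the others. Then $\Op$ identifies $\cH^\hbar$ with the completion of the local operators in the normalized Hilbert--Schmidt norm, and $E$ becomes the normalized partial trace.

To treat the two theories together we let $h\in\{0,\hbar\}$ and $\cH^0=\cH$. We put
\[
\begin{array}{llll}
\Gamma_l=\T,&\sigma(l)=l,&\nu=0&\text{if }h=0,\\[2pt]
\Gamma_l=\hbar(\Z+l/2)/2\pi\Z,\quad&\sigma(l)=\frac2\hbar\sin\frac{\hbar l}2,\quad&\nu=N^{-1/6}\quad&\text{if }h=\hbar.
\end{array}
\]
Here $l\in\Z$, and $\Gamma_l=\prod_j\Gamma_{l_j}$ if $l$ is a vector; these sets carry the uniform probability measure. For $\psi\in\cH^h$ the function $\psi_l$ is determined by its values on $\Gamma_l$, and
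\[
\|\psi\|^2=\sum_l\int_{\Gamma_l}|\psi_l(y)|^2\,dy.
\]
Note that $\frac2\pi|l|\leq|\sigma(l)|\leq|l|$ for $l\in I_N$.

Let $\alpha^0\psi=\psi\circ\chi$ and $\Op(\alpha^\hbar\psi)=U^{-1}\Op(\psi)U$. A direct computation gives $\alpha^h=S^h\cK^h$, where the unitary operators $\cK^h,S^h$ on $\cH^h$ are as follows. The kick is
\begin{equation}\label{kick}
(\cK^h\psi)_l=e^{-i\varphi^h_l}\psi_l\quad\text{on }\Gamma_l,
\end{equation}
with
\[
\varphi^0_l(y)=l\cdot\nabla\Phi(y),\qquad
\varphi_l^\hbar(y)=\hbar^{-1}\big(\Phi(y+\hbar l/2)-\Phi(y-\hbar l/2)\big).
\]
In both cases the bond $\{i,j\}$ contributes $K_{ij}\,\sigma(l_i-l_j)\sin(y_i-y_j)$ to $\varphi_l^h$, and the quadratic term contributes $-al_0y_0$. The free motion is
\[
S^he_{k,l}=\pm e_{k,l+k},
\]
where for $h=\hbar$ the entries of $l+k$ are reduced to $I_N$; the sign is $+$ if no reduction is needed. The quantum operators are extended by $0$ to the orthogonal complement of $\cH^\hbar$. The evolutions in Theorem \ref{main} are
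\[
\Lambda^h_t=E(\alpha^h)^tE,\qquad\text{acting on }\Ran E=L^2(\T^2),
\]
with $\Lambda_0^h=1$. We omit the index $h$ in statements which hold for both values.

Let $J$ be the time reversal $e_{k,l}\mapsto e_{k,-l}$; for $h=\hbar$ this is the transposition of matrices. We have $J\cK J=\cK^{-1}$ and $JSJ=S^{-1}$ on $\cH^h$. Hence $T=SJ$ is a unitary involution of $\cH^h$, it commutes with $E$, and
\begin{equation}\label{rev}
\alpha^*=T\alpha T,\qquad Te_{k,l}=\pm e_{k,k-l},
\end{equation}
with the same reduction as before.

For bounded $N$ the estimate \eqref{mainest} is trivial, because $\rho\geq1/K$ and the $\Lambda^h_t$ are contractions. We therefore assume from now on that $K\geq1$ and $N\geq N_0$, where $N_0=N_0(d,K,a)\geq K^6$ is large.

\subsection{Fourier coefficients of a kick}
We will use the classical bounds for Bessel functions
\[
|J_m(\lambda)|\leq C\lambda^{-1/3},\qquad |J_m(\lambda)|\leq\Big(\frac{e\lambda}{2|m|}\Big)^{|m|}\quad(m\neq0),
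\]
and $|J_m(\lambda)|\leq C\lambda^{-1/2}$ for $|m|\leq\lambda/2$, where $\lambda>0$ and $m\in\Z$. The second is in \cite[Section 3.31]{Wat}, combined with $m!\geq(m/e)^m$; the others follow from van der Corput's lemma. Moreover $1-|J_0(\lambda)|\geq c\min\{1,\lambda^2\}$.

\begin{lemma}\label{bessel}
Let $\lambda\geq0$, with $\lambda\leq dKN$ if $h=\hbar$, and $\theta\in\T$. Let $b(m)$ be the Fourier coefficients of $e^{-i\lambda\sin(y-\theta)}$ on the group $\Gamma_0$, where $m\in\Z$ if $h=0$ and $m\in I_N$ if $h=\hbar$. With constants depending only on $d$, we have
\begin{gather}
|b(m)|^2\leq C(\lambda^{-1}+\nu^2)\quad\text{for }|m|\leq\lambda/2,\label{b1}\\
c\min\{1,\lambda^2\}\leq1-|b(0)|\leq C\min\{1,\lambda^2\},\label{b2}\\
\sum_m|b(m)|^2(1+|m|)^{-1/2}\leq C\big((1+\lambda)^{-1/2}+\nu\big).\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
If $h=0$ we have $|b(m)|=|J_m(\lambda)|$. If $h=\hbar$ we have to add the coefficients on $\T$ of index $m'\equiv m$ modulo $N$, $m'\neq m$, so that $|m'|\geq N/2$. Those with $|m'|\geq2\lambda$ contribute at most $C\min\{1,\lambda^2\}(e/4)^{N/2}$. The others occur only if $\lambda>N/4$; there are at most $CK$ of them, each bounded by $CN^{-1/3}$. Since $N\geq K^6$, we get
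\[
\big||b(m)|-|J_m(\lambda)|\big|\leq C\min\{1,\lambda^2\}\,\nu .
\]
This gives \eqref{b1} and \eqref{b2}. For \eqref{b3} put $A=\min\{\lambda/2,\nu^{-2}\}$. Since $\sum|b(m)|^2=1$, we may suppose $A\geq1$. By \eqref{b1} the terms with $|m|\leq A$ sum to at most $CA^{-1/2}$, and the remaining ones sum to at most $A^{-1/2}$.
\end{proof}

\subsection{Comparison over one period}
The constants in the next result depend only on $d,K,a,B$, and not on the number of rotors involved.

\begin{proposition}\label{egorov}
There are $L\geq2$ and $C,c_0>0$ such that, for $\psi$ depending on finitely many rotors,
\begin{gather}
\|\nabla\alpha^0\psi\|\leq L\|\nabla\psi\|,\label{e0}\\
\|(\alpha^\hbar-\alpha^0)\psi\|+\|(\alpha^\hbar-\alpha^0)^*\psi\|\leq C\hbar^{2/3}\|\nabla\psi\|.\label{e1}
\end{gather}
If moreover $g$ and $\psi$ contain only modes with $|\kappa|\leq c_0N$, then
\begin{equation}\label{e2}
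|\langle g,(\alpha^\hbar-\alpha^0)\psi\rangle|\leq C\hbar^{4/3}\|\nabla g\|\,\|\nabla\psi\|.
\end{equation}
\end{proposition}

\begin{proof}
The kick and the free motion preserve the measure, and their Jacobian matrices are bounded on $\ell^2$, since the Hessian of $\Phi$ is a band matrix with bounded entries. Hence $(\cK^0)^{\pm1}$ and $(S^0)^{\pm1}$ satisfy bounds of the form \eqref{e0}.

Let $c_0=(8d+8+4|a|)^{-1}$. The operator $\cK^\hbar-\cK^0$ preserves $l$. We claim that, if $\psi$ contains only modes with $|\kappa|\leq c_0N$,
\begin{equation}\label{fib}
\|((\cK^\hbar-\cK^0)\psi)_l\|\leq C\min\{1,\hbar^{4/3}|l|^2\}\|\psi_l\|.
\end{equation}
We may assume $\hbar^{2/3}|l|\leq1$. Write
\[
G:=e^{-i\varphi_l^\hbar}=e^{ial_0y_0}\prod_\beta g_\beta,
\]
where $\beta$ runs over sites and bonds. Put $l_\beta=l_j$ for a site and $l_\beta=l_i-l_j$ for a bond. Then $g_\beta$ is a unimodular function of the single variable $y_j$, respectively $y_i-y_j$, and $|g_\beta''|\leq Cl_\beta^2$. By the Cauchy--Schwarz inequality, removing from $g_\beta$ the frequencies larger than $c_0N$ changes it by at most $CN^{-3/2}l_\beta^2$ in the uniform norm. Let $\widetilde G$ be obtained from $G$ by doing so in every factor. Since $\sum l_\beta^2\leq C|l|^2$, we have
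\[
\sup|G-\widetilde G|\leq C\hbar^{3/2}|l|^2.
\]
Each variable occurs in $2d+1$ factors $g_\beta$, so that all the frequencies of $\widetilde G\psi_l$ lie in $I_N$. Therefore the $L^2$ norm of $(\cK^\hbar\psi)_l-\widetilde G\psi_l$ can be computed on $\Gamma_l$, and by \eqref{kick} it is at most $\sup|G-\widetilde G|\,\|\psi_l\|$. Finally, Taylor's formula gives
\[
|\varphi_l^\hbar-\varphi_l^0|\leq C\hbar^2\sum_\beta|l_\beta|^3\leq C\hbar^2|l|^3\leq C\hbar^{4/3}|l|^2,
\]
and \eqref{fib} follows. The same proof applies to the adjoints.

For a general $\psi$, the part with $|\kappa|>c_0N$ has norm at most $C\hbar\|\nabla\psi\|$. On the other modes $S^\hbar$ and $S^0$ coincide, and so do their adjoints. Thus each of $\cK^\hbar-\cK^0$, $S^\hbar-S^0$ and their adjoints maps $\psi$ to a vector of norm at most $C\hbar^{2/3}\|\nabla\psi\|$. Now \eqref{e1} follows from
\begin{align*}
\alpha^\hbar-\alpha^0&=S^\hbar(\cK^\hbar-\cK^0)+(S^\hbar-S^0)\cK^0,\\
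(\alpha^\hbar-\alpha^0)^*&=(\cK^\hbar-\cK^0)^*S^{0*}+\cK^{\hbar*}(S^\hbar-S^0)^*.
\end{align*}
As for \eqref{e2}, its left-hand side equals $|\langle S^{0*}g,(\cK^\hbar-\cK^0)\psi\rangle|$. We apply \eqref{fib} and the Cauchy--Schwarz inequality in $l$.
\end{proof}

\section{Analysis of the propagation front}

In this section we work in $\cH^h$, and the constants depend only on $d$.

\subsection{The front as a Markov chain}
For $j\in\Z^d$ let $|j|=\sum|j_i|$, and call $\{|j|=n\}$ the $n$-th \emph{layer}. Nearest neighbours lie in consecutive layers. The \emph{parents} of a site are its neighbours in the preceding layer; there are at most $d$ of them.

In a given mode, the site $j$ is \emph{occupied} if $(k_j,l_j)\neq(0,0)$ and \emph{active} if $l_j\neq0$. The \emph{level} of the mode is the largest $n$ such that the $n$-th layer contains an occupied site; constants have level $0$. Let $P_n$ be the projection onto the modes of level $n$, so that $P_0=E$. Let $P_n^+$ be the projection onto those among them which have an active site in the $n$-th layer.

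The operators $\cK^{\pm1}$ preserve $l$ and raise the level by at most one. The operator $S$ preserves the occupied sites, and it turns $(k_j,0)$ into $(k_j,k_j)$. Consequently
\begin{equation}\label{f1}
P_m\alpha P_n=0\ \ \text{if }|m-n|>1,\qquad E\alpha P_1^+=0,\qquad \Ran(Q\alpha E)\subset\Ran P_1^+,
\end{equation}
and, on functions with mean zero,
\begin{equation}\label{f2}
P_n\alpha(P_n-P_n^+)=P_n^+\alpha(P_n-P_n^+).
\end{equation}

A \emph{configuration} of the $n$-th layer is a family $\omega=(l_w,y_w)_{|w|=n}$ with $y_w\in\Gamma_{l_w}$. Given $\omega$, we define a random configuration of the next layer. For $|v|=n+1$ put
\[
g_v(y)=\exp\Big(-i\sum_{w\text{ parent of }v}K_{wv}\,\sigma(l_w)\sin(y_w-y)\Big).
\]
This function has the form considered in Lemma \ref{bessel}, with
\begin{equation}\label{lambda}
\lambda=\lambda_v=\Big|\sum_{w\text{ parent of }v}K_{wv}\,\sigma(l_w)e^{iy_w}\Big|.
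\end{equation}
Let $b_v(m)$ be its Fourier coefficients on $\Gamma_0$. We choose the $l_v$ independently, with $\bP(l_v=m)=|b_v(m)|^2$, and then the $y_v$ independently and uniformly in $\Gamma_{l_v}$. By iteration we get a Markov chain $X_0=\omega,X_1,X_2,\dots$, where $X_i$ is a configuration of the layer $n+i$. Let $\bP_\omega$ be its law, and let $\zeta$ be the first $i\geq1$ such that $X_i$ has no active site.

For $\psi\in\cH^h$, let $\mu_{n,\psi}$ be the marginal of the measure $|\psi_l(y)|^2$ on the variables of the $n$-th layer. Its total mass is $\|\psi\|^2$.

\begin{proposition}\label{markov}
If $\psi$ contains only modes of level at most $n$, then for $r\geq1$
\[
\|(1-P_{n+r})\alpha P_{n+r-1}\alpha\cdots P_{n+1}\alpha\psi\|^2=\int\bP_\omega(\zeta=r)\,d\mu_{n,\psi}(\omega).
\]
\end{proposition}

\begin{proof}
All the sites beyond the $n$-th layer have $l_j=0$, and $\psi_l$ does not depend on their variables. Hence \eqref{kick} gives
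\[
(\cK\psi)_l(y)=\widetilde\psi_l(y)\prod_{|v|=n+1}g_v(y_v),
\]
where $\widetilde\psi$ involves only the sites $|j|\leq n$, and $|\widetilde\psi_l(y)|=|\psi_l(y)|$. We expand $g_v(y_v)=\sum_mb_v(m)e^{imy_v}$. At the site $v$ the operator $S$ sends $e^{imy_v}$ to a vector with $l_v=m$, whose modulus does not depend on $y_v$. On the sites $|j|\leq n$ it acts unitarily, which does not affect the marginal on the layer $n+1$. So $\mu_{n+1,\alpha\psi}$ is the image of $\mu_{n,\psi}$ under one step of the chain.

In $\alpha\psi$, a site of the layer $n+1$ is occupied exactly when it is active. Applying $P_{n+1}$ therefore restricts this marginal to the configurations with an active site, while $1-P_{n+1}$ restricts it to the other ones. The result follows by induction on $r$.
\end{proof}

\subsection{Extinction of the front}
The hypothesis $d\geq2$ enters through the following estimate.

\begin{proposition}\label{perc}
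Suppose that $n\geq1$, or that $n=0$ and $\eps=K$. If $K$ is large enough, then for every configuration $\omega$ of the $n$-th layer with an active site we have
\[
\bP_\omega(\zeta=r)\leq\eta^{2r},\quad r\geq1,\qquad\text{where }\eta=CK^{-1/16}.
\]
\end{proposition}

\begin{proof}
{\it First step: Failure of a single site.}\par
Let $\cF_i$ be generated by $X_0$ and by the $l$-components of $X_1,\dots,X_i$. We say that a site \emph{fails} if it has an active parent but is not active. Let $v$ be a site of the layer $n+i+1$ with an active parent $w$, so that $|\sigma(l_w)|\geq2/\pi$.

If $w$ is the only active parent, then $\lambda_v\geq2K/\pi$ by \eqref{lambda}. If there are others and $i\geq1$, we use that, given $\cF_i$, the variable $y_w$ is uniform and independent of the other angles in its layer. The inequality $\lambda_v\leq K^{1/2}$ confines $y_w$ to an arc of length $CK^{-1/2}$, hence it has probability at most $CK^{-1/2}$. In both cases \eqref{b1} gives
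\begin{equation}\label{fail}
\bP_\omega(v\text{ fails}\mid\cF_i)\leq\delta:=CK^{-1/2}.
\end{equation}
Moreover, given $\cF_i$, sites of the layer $n+i+1$ with pairwise disjoint sets of parents fail independently.
\par\medskip
{\it Second step: A contour estimate.}\par
Suppose that $X_i$ has an active site. Choose one, $w$, with $|w_1|$ maximal, by some fixed rule. Let $\mathbf e_1,\mathbf e_2$ be unit vectors along the first two axes, oriented so that $\mathbf e_1\cdot w\geq0$ and $\mathbf e_2\cdot w\geq0$. We label by $(u_1,u_2)$, with $u_1,u_2\geq0$, the site
\[
w+(1+u_1)\mathbf e_1+u_2\mathbf e_2,
\]
which lies in the layer $n+i+1+u_1+u_2$. By the choice of $w$, the site $(0,0)$ has exactly one active parent. Let $\cC$ be the set of endpoints of the paths of active sites which start at $(0,0)$ and have steps $(1,0)$ and $(0,1)$; it is empty if $(0,0)$ is not active. Let $\vartheta$ be the least $r\geq1$ such that $\cC$ has no point with $u_1+u_2=r-1$. We call this construction an \emph{attempt} of duration $\vartheta$. The event $\{\vartheta=r\}$ belongs to $\cF_{i+r}$. We claim that
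\begin{equation}\label{attempt}
\bP_\omega(\vartheta=r\mid\cF_i)\leq(18\delta^{1/4})^r.
\end{equation}

For $r=1$ this follows from \eqref{fail}. If $\vartheta=r\geq2$, consider the union of the unit squares centered at the points of $\cC$. Its outer boundary is a simple lattice circuit, which contains the lower side of the square $(0,0)$ and has length $m\geq2r$. There are at most $3^m$ such circuits of length $m$. Exactly half of the edges of the circuit have the exterior above them or to their right. The exterior site adjacent to such an edge fails, and it is counted at most twice. So the circuit determines a set $Z$ of at least $m/4$ failing sites, all different from $(0,0)$.

Two sites of the quadrant in the same layer have no common parent if their labels $u_1$ have the same parity. In each layer we keep the larger parity class of $Z$. Conditioning on one layer after the other, we see that all the sites of $Z$ fail with probability at most $\delta^{|Z|/2}$. Thus, if $3\delta^{1/8}\leq1/2$, the left-hand side of \eqref{attempt} is at most
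\[
\sum_{m\geq2r}3^m\delta^{m/8}\leq2(9\delta^{1/4})^r,
\]
which proves the claim.
\par\medskip
{\it Third step: Restarting.}\par
We begin an attempt at time $0$. Whenever an attempt ends and the chain still has an active site, we begin a new one. An attempt which starts before $\zeta$ ends at time $\zeta$ at the latest. Hence, if $\zeta=r$, the durations of the attempts add up to $r$. There are at most $2^r$ ways to write $r$ as an ordered sum of positive integers. By \eqref{attempt}, $\bP_\omega(\zeta=r)\leq(36\delta^{1/4})^r$.
\end{proof}

We now fix $K_0=K_0(d)$ so large that for $K\geq K_0$ Proposition \ref{perc} holds and
\begin{equation}\label{defq}
q:=3(2\eta)^{1/7}\leq1/4.
\end{equation}
In the rest of this section and in Section 4 we suppose $K\geq K_0$.

\subsection{Paths of the front}
A \emph{path} is a sequence of levels $n_0,\dots,n_m$ with $|n_{i+1}-n_i|\leq1$. Its steps are called \emph{advances}, \emph{stalls} or \emph{retreats}, according as $n_{i+1}-n_i$ is $1$, $0$ or $-1$.

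\begin{proposition}\label{paths}
Consider a path with all $n_i\geq1$. Let $u$ be the number of its advances, not counting a final run of advances, and let $u'$ be the total number of its advances and retreats. Then
\[
\|P_{n_m}\alpha P_{n_{m-1}}\cdots\alpha P_{n_0}\|\leq(2\eta)^{\max\{u,\,(m-2u'-1)/2\}}.
\]
If $\eps=K$, the same holds for all paths, on functions with mean zero.
\end{proposition}

\begin{proof}
A configuration without active sites has $\zeta=1$. So Propositions \ref{markov} and \ref{perc} show that a run of $r\geq1$ advances, together with a following step which is not an advance, gives a factor of norm at most $\eta^{r+1}$. The factors corresponding to different maximal runs involve disjoint steps, and the remaining ones are contractions. This gives the bound $\eta^u$.

The same propositions give
\begin{equation}\label{stall}
\|P_n\alpha P_n^+\|\leq\eta.
\end{equation}
Splitting $P_n=P_n^++(P_n-P_n^+)$ and using \eqref{f2}, we obtain $\|P_n\alpha P_n\alpha P_n\|\leq2\eta$. The $m-u'$ stalls form at most $u'+1$ runs, so they contain at least $(m-2u'-1)/2$ disjoint pairs of consecutive stalls. This gives the other bound.
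\end{proof}

\section{Analysis of the memory kernels and proof of Theorem \ref{main}}

From now on $f,g\in\Ran E$, and $\kappa=(k,l)\in\Z^2$ refers to the rotor at the origin. The constants may depend on $d,K,a,B$, but never on $\eps$, $N$ or the time.

The memory kernels are the operators
\[
M_s=E\alpha(Q\alpha)^{s-1}E,\qquad s\geq1.
\]
Inserting $1=E+Q$ between the factors of $\alpha^t$, we obtain
\begin{equation}\label{renewal}
\Lambda_t=\sum_{s=1}^tM_s\Lambda_{t-s},\qquad t\geq1.
\end{equation}
By \eqref{rev}, $M_s^*=TM_sT$ for $s\geq1$ and $\Lambda_t^*=T\Lambda_tT$ for $t\geq1$. The natural weight for our problem is
\[
\Theta(\kappa)=\min\{1,\eps|\kappa|\}.
\]
Observe that $\|\Theta Tf\|\leq2\|\Theta f\|$.

Let $f\in\cH^h$. By \eqref{kick}, $(E\cK f)_l$ is the product of $f_l$, a unimodular function and $b(0)^{2d}$, where $b(0)$ is as in Lemma \ref{bessel} with $\lambda=\eps|\sigma(l)|$. The modulus of $b(0)$ does not depend on $y_0\in\Gamma_l$ and is even in $l$. Setting $D(l)=(1-|b(0)|^{4d})^{1/2}$, we therefore have
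\begin{equation}\label{diss}
\|Q\alpha f\|^2=\|f\|^2-\|M_1f\|^2=\|Df\|^2,\qquad\|Q\alpha^*f\|=\|DTf\|.
\end{equation}
By \eqref{b2}, $D(l)$ is comparable to $\min\{1,\eps|l|\}$. Since $T$ exchanges $l$ and $k-l$, it follows that
\begin{equation}\label{weights}
c\|\Theta f\|\leq\|Df\|+\|DTf\|\leq C\|\Theta f\|,\qquad f\in\cH^h.
\end{equation}
In particular, $\|Q\alpha f\|+\|Q\alpha^*f\|\leq C\|\Theta f\|$ for every $f\in L^2(\T^2)$.

\begin{proposition}\label{memory}
We have $M_2=0$ and, for $s\geq3$,
\[
|\langle g,M_sf\rangle|\leq q^{s-2}\|Q\alpha^*g\|\,\|Q\alpha f\|\leq Cq^s\|\Theta g\|\,\|\Theta f\|.
\]
\end{proposition}

\begin{proof}
By \eqref{f1}, $M_2=0$, and for $m=s-2\geq1$
\[
\langle g,M_sf\rangle=\langle Q\alpha^*g,\ P_1(Q\alpha)^mP_1^+\,Q\alpha f\rangle.
\]
The operator $P_1(Q\alpha)^mP_1^+$ is a sum over at most $3^m$ paths with $n_0=n_m=1$ and all $n_i\geq1$. For these paths $u'=2u$, so that the exponent in Proposition \ref{paths} is at least $(m-1)/6$. Each term also has norm at most $2\eta$: this follows from Proposition \ref{paths} if $u\geq1$, and from \eqref{stall} if $u=0$. As $\max\{1,(m-1)/6\}\geq m/7$, the sum has norm at most $q^m$.
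\end{proof}

The memory is thus dominated by the dissipation, whatever the size of $\eps$. This yields the smoothing estimate on which the uniformity in time rests.

\begin{proposition}\label{kato}
For every $f\in L^2(\T^2)$,
\[
\sum_{t\geq0}\big(\|\Theta\Lambda_tf\|^2+\|\Theta\Lambda_t^*f\|^2\big)\leq C\|f\|^2.
\]
\end{proposition}

\begin{proof}
The terms with $t=0$ are at most $\|f\|^2$. For the others we may assume $f\in\cH^h$, and by time reversal it is enough to consider $u_t=\Lambda_tf$. By \eqref{renewal}, \eqref{diss} and Proposition \ref{memory} we have $u_{t+1}=M_1u_t+r_t$, where
\[
|\langle g,r_t\rangle|\leq z_t\|DTg\|\quad(g\in\cH^h),\qquad z_t=\sum_{s=3}^{t+1}q^{s-2}\|Du_{t+1-s}\|.
\]
In particular $\|r_t\|\leq z_t$. Since $TM_1=JE\cK E$, and this contraction commutes with $D$, we have $\|DTM_1u_t\|\leq\|Du_t\|$. Hence
\[
\|u_{t+1}\|^2\leq\|u_t\|^2-\|Du_t\|^2+2z_t\|Du_t\|+z_t^2.
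\]
By \eqref{defq}, $\sum_{s\geq3}q^{s-2}\leq1/3$, so that $\sum_{t\leq n}z_t^2\leq\frac19\sum_{t\leq n}\|Du_t\|^2$ for every $n$. Summing over $t\leq n$ we find
\[
\Big(1-\frac23-\frac19\Big)\sum_{t\leq n}\|Du_t\|^2\leq\|f\|^2.
\]
Moreover $\|DTu_{t+1}\|\leq\|Du_t\|+z_t$, and we conclude by \eqref{weights}.
\end{proof}

Next we show that coherences with $|l|\gg1/\eps$ are almost entirely lost to the environment.

\begin{proposition}\label{high}
Let $R\geq1$, and suppose that $f$ contains only modes with $|l|\geq R/\eps$. Then
\begin{align*}
\|M_1f\|&\leq C(R^{-1/4}+\nu^{1/2})\|f\|,\\
|\langle g,M_sf\rangle|&\leq C^s(R^{-1/4}+\nu^{1/2})\|\Theta g\|\,\|f\|,\qquad s\geq2.
\end{align*}
\end{proposition}

\begin{proof}
We may assume $f\in\cH^h$. Start the chain of Section 3 from the layer $0$, with $|l_0|\geq R/\eps$, and let $Y_i$ be the value of $l$ at the site $(i,0,\dots,0)$. For $i\geq1$ this site has only one parent. Put $w(m)=(1+|m|)^{-1/2}$. By \eqref{lambda} and \eqref{b3},
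\[
\bE\,w(Y_1)\leq C(R^{-1/2}+\nu),\qquad\bE\,w(Y_{i+1})\leq C\,\bE\,w(Y_i)+C\nu\quad(i\geq1).
\]
If $\zeta=r$, then $w(Y_r)=1$. So Proposition \ref{markov} shows that the vectors
\[
f_r=(1-P_r)\alpha P_{r-1}\alpha\cdots P_1\alpha f
\]
satisfy $\|f_r\|\leq C^r(R^{-1/4}+\nu^{1/2})\|f\|$. As $f_1=M_1f$, the first estimate follows.

The case $s=2$ is trivial. For $s\geq3$, a path which starts at level $0$ and is at level $1$ after $s-1$ steps cannot consist only of advances. Decomposing according to its first other step, we get
\[
\langle g,M_sf\rangle=\sum_{r=1}^{s-1}\langle Q\alpha^*g,(Q\alpha)^{s-1-r}Qf_r\rangle,
\]
which gives the second estimate.
\end{proof}

At lower frequencies we can instead compare the quantum and classical kernels directly. Set $\Delta_s=M^\hbar_s-M^0_s$.

\begin{proposition}\label{low}
Let $1/\eps\leq\Omega\leq\hbar^{-2/3}$, and suppose that $f$ contains only modes with $|\kappa|\leq3\Omega$. Then
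\[
|\langle g,\Delta_sf\rangle|\leq C^s\hbar^{2/3}\Omega\,\|\Theta g\|\,\|\Theta f\|,\qquad s\geq1.
\]
\end{proposition}

\begin{proof}
We have $\|\nabla f\|\leq3\Omega\|\Theta f\|$. Put $\psi_r=(Q\alpha^0)^rf$. Since $Q$ is a Fourier multiplier, \eqref{e0} gives $\|\nabla\psi_r\|\leq3L^r\Omega\|\Theta f\|$. Now write
\[
\Delta_sf=\sum_{r=0}^{s-1}E(\alpha^\hbar Q)^{s-1-r}(\alpha^\hbar-\alpha^0)\psi_r.
\]
For $r\leq s-2$, the pairing of the $r$-th term with $g$ is bounded by
\[
\|Q\alpha^{\hbar*}g\|\,\|(\alpha^\hbar-\alpha^0)\psi_r\|\leq CL^r\hbar^{2/3}\Omega\,\|\Theta g\|\,\|\Theta f\|,
\]
by \eqref{e1}.

For $r=s-1$ we split $g=g'+g''$, where $g'$ contains the modes with $|\kappa|\leq1/\eps$. Then
\begin{equation}\label{split}
\|g''\|\leq\|\Theta g\|,\qquad\|\nabla g'\|\leq\eps^{-1}\|\Theta g\|.
\end{equation}
The contribution of $g''$ is again estimated by \eqref{e1}. If $s\geq2$, that of $g'$ is at most
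\[
\|(\alpha^\hbar-\alpha^0)^*g'\|\,\|Q\alpha^0f\|\leq C\hbar^{2/3}\eps^{-1}\|\Theta g\|\,\|\Theta f\|.
\]
If $s=1$ we use \eqref{e2}, which applies because $3\Omega\leq c_0N$ for $N\geq N_0$. It gives the bound $C(\hbar^{2/3}\Omega)^2\|\Theta g\|\,\|\Theta f\|$.
\end{proof}

We can now put these estimates together.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\hbar^{2/3}\rho\leq1$. Set
\[
R=(\hbar^{2/3}\rho)^{-1/2}\geq1,\qquad\Omega=R\rho.
\]
Then $\Omega\geq R/\eps$ and $\hbar^{2/3}\Omega=R^{-1}$. Also $\nu^{1/2}\leq CR^{-1/4}$, because $\rho\geq1/K$. Let $\Pi_1,\Pi_2,\Pi_3$ be the projections onto the modes in
\[
\{|l|\geq\Omega\},\qquad\{|l|<\Omega\leq|k-l|\},\qquad\{|l|<\Omega,\ |k-l|<\Omega\},
\]
respectively. Their sum is the identity. On the first two sets $\Theta\geq1/2$, and on the third one $|\kappa|\leq3\Omega$.

We claim that, for all $g,\psi\in L^2(\T^2)$ and $s\geq1$,
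\begin{equation}\label{kernel}
|\langle g,\Delta_s\psi\rangle|\leq\|\Theta g\|\big(m_s\|\Theta\psi\|+Cq^s\|\Pi_2\psi\|\big),
\end{equation}
where
\[
m_s=C\min\{C^sR^{-1/4},q^s\}.
\]
For $s\geq2$ this follows from Proposition \ref{memory}, combined with Proposition \ref{high} for $\Pi_1\psi$ and with Proposition \ref{low} for $\Pi_3\psi$. For $s=1$, the part $\Pi_3\psi$ is covered by Proposition \ref{low}. For the other two parts we split $g$ as in \eqref{split}. By \eqref{e1} we have $\|\Delta_1^*g'\|\leq CR^{-1}\|\Theta g\|$. For $g''$ we use Proposition \ref{high} on $\Pi_1\psi$, and $\|\Delta_1\|\leq2$ on $\Pi_2\psi$. This proves \eqref{kernel}. Interpolating between the two bounds which define $m_s$, we find $\gamma\in(0,1/2]$ such that
\begin{equation}\label{sum}
\sum_{s\geq1}m_s\leq CR^{-2\gamma}.
\end{equation}

Let $u_t=\Lambda^0_tf$. We show that
\begin{equation}\label{pi2}
\Big(\sum_{t\geq0}\|\Pi_2u_t\|^2\Big)^{1/2}\leq CR^{-2\gamma}\|f\|.
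\end{equation}
In this paragraph all the operators are the classical ones. We have $\Pi_2\leq T\Pi_1T$ and $T\Pi_1TM_1=M_1\Pi_1$. Proposition \ref{high} therefore gives $\|\Pi_2M_1\psi\|\leq m_1\|\Theta\psi\|$, after enlarging the constant in $m_s$ if necessary. For $s\geq2$, time reversal and Propositions \ref{memory} and \ref{high} give likewise
\[
\|\Pi_2M_s\psi\|\leq\|\Pi_1TM_s\psi\|=\|(M_s\Pi_1)^*T\psi\|\leq m_s\|\Theta\psi\|.
\]
By \eqref{renewal}, for $t\geq1$ we obtain
\[
\|\Pi_2u_t\|\leq\sum_{s=1}^tm_s\|\Theta u_{t-s}\|.
\]
For $t=0$ we have $\|\Pi_2f\|\leq2\Omega^{-1}\|\nabla f\|\leq2R^{-1}\|f\|$. Now \eqref{pi2} follows from Young's inequality, \eqref{sum} and Proposition \ref{kato}.

Finally, \eqref{renewal} says that the formal power series $\sum\Lambda_tz^t$ is the inverse of $1-\sum M_sz^s$. The resolvent identity then reads
\[
\Lambda_t^\hbar-\Lambda^0_t=\sum_{\substack{t_1+s+t_2=t\\ t_1,t_2\geq0,\ s\geq1}}\Lambda^\hbar_{t_1}\Delta_s\Lambda^0_{t_2}.
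\]
Let $g\in L^2(\T^2)$ and $w_t=(\Lambda_t^\hbar)^*g$. We apply \eqref{kernel} and, for each $s$, the Cauchy--Schwarz inequality in $t_1$. We get
\begin{multline*}
|\langle g,(\Lambda_t^\hbar-\Lambda_t^0)f\rangle|\leq
\Big(\sum_{n}\|\Theta w_n\|^2\Big)^{1/2}\\
\times\sum_{s\geq1}\Big[m_s\Big(\sum_n\|\Theta u_n\|^2\Big)^{1/2}+Cq^s\Big(\sum_n\|\Pi_2u_n\|^2\Big)^{1/2}\Big].
\end{multline*}
By Proposition \ref{kato}, \eqref{sum} and \eqref{pi2}, the right-hand side is at most $CR^{-2\gamma}\|g\|\,\|f\|$, independently of $t$. This is \eqref{mainest}.
\end{proof}

\section{The cases of weaker coupling and of equal couplings}

\subsection{Couplings below the threshold}
We first show that the condition $\eps\gg\hbar^{2/3}$ is needed, even for a fixed trigonometric observable. As in \cite{HRR3}, the observable is first stretched by an essentially linear dynamics, until the third derivative of the potential becomes visible. In our example $V_0$ does not depend on time. It depends on $\hbar$, but it stays in the class on which \eqref{mainest} is uniform.

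\begin{theorem}\label{sharp}
Let $a=20$, $f=e^{ip_0}$ and $V_j=0$ for $j\neq0$. There are $c=c(d)>0$, a sequence of even integers $N\to\infty$ and, for each of them, a potential $V_0$ with $\|V_0'''\|_{L^\infty}=1$, such that
\[
\sup_{t\geq1}\|\Lambda^\hbar_tf-\Lambda^0_tf\|_{L^2}\geq\frac12\qquad\text{whenever }\eps\leq c\hbar^{2/3}.
\]
\end{theorem}

\begin{proof}
Define $\kappa_t=(k_t,l_t)\in\Z^2$ by
\[
\kappa_0=(0,1),\qquad\kappa_{t+1}=(k_t+al_t,\ l_t+k_t+al_t).
\]
Then $0\leq k_t\leq l_t$ and $(a+1)l_t\leq l_{t+1}\leq(a+2)l_t$, so that $\sum_{t<n}l_t\leq l_n/a$. For $n$ large choose an even integer $M$ in such a way that $\beta:=l_n/M^2\to1$ as $n\to\infty$, and set
\[
N=Ml_n,\qquad V_0(x)=M^{-3}\cos(Mx).
\]
Then $\hbar^{2/3}l_n$ is bounded, and $|\kappa_{n+1}|<N/2$ for $n$ large. The contribution of $V_0$ to $\varphi_l^h$ is
\[
-lM^{-2}\sin(My_0)\quad(h=0),\qquad-\frac{2}{\hbar M^3}\sin\Big(\frac{M\hbar l}2\Big)\sin(My_0)\quad(h=\hbar).
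\]
Both are bounded by $|l|M^{-2}$. The bonds at the origin contribute at most $2d\eps|l|$. Hence, by \eqref{kick},
\[
\|\alpha^he_{\kappa_t}-e_{\kappa_{t+1}}\|\leq(M^{-2}+2d\eps)l_t,\qquad t<n,
\]
and consequently $\|(\alpha^h)^nf-e_{\kappa_n}\|\leq\beta/a+2d\eps l_n$.

For $l=l_n$ the quantum contribution of $V_0$ vanishes, because $M\hbar l_n/2=\pi$, while the classical one is $-\beta\sin(My_0)$. So, up to errors of norm at most $2d\eps l_n$, the vectors $\alpha^\hbar e_{\kappa_n}$ and $\alpha^0e_{\kappa_n}$ are equal to $e_{\kappa_{n+1}}$ and $e_{\kappa_{n+1}}S^0(e^{i\beta\sin(Mx_0)})$, respectively. These two functions belong to $\Ran E$, and their distance is $(2-2J_0(\beta))^{1/2}$. Therefore
\[
\|\Lambda^\hbar_{n+1}f-\Lambda^0_{n+1}f\|\geq(2-2J_0(\beta))^{1/2}-2\beta/a-8d\eps l_n.
\]
Since $(2-2J_0(1))^{1/2}>0.68$, the right-hand side exceeds $1/2$ for $n$ large and $c$ small.
\end{proof}

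\subsection{Equal couplings}
When $\eps=K$, no rotor needs to be singled out, and we can treat observables involving any finite number of them. For such $f,g$, the number $\langle g,(\alpha^\hbar)^tf\rangle$ is the normalized trace of $\Op(g)^*U^{-t}\Op(f)U^t$, if $t\geq1$.

\begin{theorem}\label{homog}
Suppose that Assumption {\rm (A)} holds with $\eps=K\geq K_0$. There exists $\gamma>0$ and, for every $n$, a constant $C_n$, such that for all $f\in H^1$ and $g\in L^2$ depending only on the rotors with $|j|\leq n$,
\[
\sup_{t\geq1}\Big|\langle g,(\alpha^\hbar)^tf\rangle-\int\overline g\,(f\circ\chi^t)\Big|\leq C_n\hbar^\gamma\|g\|_{L^2}\|f\|_{H^1}.
\]
\end{theorem}

\begin{proof}
Both evolutions fix the constants, so we may assume that $f$ has mean zero. Then $\langle g,\alpha^tf\rangle$ is a sum over at most $(n+1)3^t$ paths of length $t$ with $n_0,n_t\leq n$. A final run of advances has length at most $n$. Hence, in the notation of Proposition \ref{paths}, there are at most $u+n$ advances and $u+2n$ retreats. It follows that $u'\leq2u+3n$, and that the exponent in that proposition is at least $(t-6n-1)/6$. By \eqref{defq} we obtain
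\[
|\langle g,(\alpha^h)^tf\rangle|\leq C_nq^t\|g\|\,\|f\|,\qquad h\in\{0,\hbar\}.
\]
On the other hand, \eqref{e0} and \eqref{e1} give
\[
\|(\alpha^\hbar)^tf-(\alpha^0)^tf\|\leq\sum_{r=0}^{t-1}\|(\alpha^\hbar-\alpha^0)(\alpha^0)^rf\|\leq C\hbar^{2/3}L^t\|\nabla f\|.
\]
We use the second estimate when $L^t\leq\hbar^{-1/3}$, and the first one for all the later times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP} D. Bambusi, S. Graffi and T. Paul, \emph{Long time semiclassical approximation of quantum flows: a proof of the Ehrenfest time}, Asymptot. Anal. 21 (1999), 149--160.

\bibitem{BKP} B. Bertini, P. Kos and T. Prosen, \emph{Exact correlation functions for dual-unitary lattice models in $1+1$ dimensions}, Phys. Rev. Lett. 123 (2019), 210601.

\bibitem{BR} A. Bouzouina and D. Robert, \emph{Uniform semiclassical estimates for the propagation of quantum observables}, Duke Math. J. 111 (2002), 223--252.

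\bibitem{Dur} R. Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. 12 (1984), 999--1040.

\bibitem{GZ} J. Galkowski and M. Zworski, \emph{Classical--quantum correspondence in Lindblad evolution}, with an appendix by Z. Huang and M. Zworski, arXiv:2403.09345.

\bibitem{HSZ} S. Habib, K. Shizume and W. H. Zurek, \emph{Decoherence, chaos, and the correspondence principle}, Phys. Rev. Lett. 80 (1998), 4361--4365.

\bibitem{HB} J. H. Hannay and M. V. Berry, \emph{Quantization of linear maps on a torus: Fresnel diffraction by a periodic grating}, Physica D 1 (1980), 267--290.

\bibitem{HRR1} F. Hern\'andez, D. Ranard and C. J. Riedel, \emph{Ehrenfest's theorem beyond the Ehrenfest time}, arXiv:2306.13717.

\bibitem{HRR2} F. Hern\'andez, D. Ranard and C. J. Riedel, \emph{Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians}, arXiv:2307.05326.

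\bibitem{HRR3} F. Hern\'andez, D. Ranard and C. J. Riedel, \emph{The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$}, arXiv:2512.17623.

\bibitem{KK} K. Kaneko and T. Konishi, \emph{Diffusion in Hamiltonian dynamical systems with many degrees of freedom}, Phys. Rev. A 40 (1989), 6130--6133.

\bibitem{KR} A. Kapustin and D. Radamovich, \emph{Chaos and thermalization in Clifford-Floquet dynamics}, arXiv:2601.00511.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{Li} Z. Li, \emph{Long time quantum-classical correspondence for open systems in trace norm}, arXiv:2408.16953.

\bibitem{NVH} A. Nahum, S. Vijay and J. Haah, \emph{Operator spreading in random unitary circuits}, Phys. Rev. X 8 (2018), 021014.

\bibitem{Nak} S. Nakajima, \emph{On quantum theory of transport phenomena}, Progr. Theoret. Phys. 20 (1958), 948--959.

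\bibitem{PK} H.-K. Park and S. W. Kim, \emph{Intrinsic decoherence and classical-quantum correspondence in two coupled delta-kicked rotors}, arXiv:quant-ph/0208013.

\bibitem{RW} A. B. Rechester and R. B. White, \emph{Calculation of turbulent diffusion for the Chirikov--Taylor model}, Phys. Rev. Lett. 44 (1980), 1586--1589.

\bibitem{SKO} M. Sakagami, H. Kubotani and T. Okamura, \emph{Spontaneous decoherence in coupled quantum kicked rotators}, arXiv:chao-dyn/9711021.

\bibitem{Smith} H. F. Smith, \emph{Lindblad evolution with subelliptic diffusion}, arXiv:2601.04489.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press, 1944.

\bibitem{ZP} W. H. Zurek and J. P. Paz, \emph{Decoherence, chaos, and the second law}, Phys. Rev. Lett. 72 (1994), 2508--2511.

\bibitem{Zwa} R. Zwanzig, \emph{Ensemble method in the theory of irreversibility}, J. Chem. Phys. 33 (1960), 1338--1341.

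\end{thebibliography}

\end{document}
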